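\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\uC}{\underline{\mathcal C}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Linear forms of maximal complexity]{Height and universality of linear forms of stably maximal complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $m\times n$ matrix is stably maximal if its linear forms, and those of all nearby matrices, require $m(n-1)$ additions. We prove that the least height of a stably maximal integer matrix is $(mn)^{\Theta(mn)}$. We also show that constructing such matrices in polynomial time, even with nine columns, would give hitting sets for all arithmetic circuits and rigid matrices. The reason is that an approximate linear algorithm can run an arbitrary straight-line program of length proportional to $mn$ at the price of one addition.
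\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
For a rational $m\times n$ matrix $\Delta=(\delta_{i,j})$, let $\cC(\Delta)$ be the least number of additions needed to compute the forms
\[
\ell_i=\delta_{i,1}x_1+\cdots+\delta_{i,n}x_n,\qquad i=1,\ldots,m,
\]
when multiplication by rational constants is free. Thus $\cC(\Delta)\le m(n-1)$. Throughout, $N=mn$, and the \emph{height} of an integer matrix is the largest absolute value of its entries.

Over $\R$, algebraically independent entries force $m(n-1)$ additions~\cite[Section~5.2]{BCS}. Over a fixed finite field, a logarithmic factor can always be saved~\cite{Sav}. For integer matrices this raises two questions. How large must the entries be for the trivial algorithm to be optimal? How hard is it to write such entries down?

Building on~\cite{KS,Str}, Kaminski, Shparlinski and Waldschmidt~\cite{KSW} give explicit integer matrices of complexity $m(n-1)$. In their Theorem~B.2 the entries are powers of $N$ with exponents up to $N^{2N^2}$. They also prove that examples of height $N^{O(N)}$ exist~\cite[Appendix~C]{KSW}, and ask for an explicit example with singly exponential entries.

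Smaller entries suffice for smaller complexity. The equations of Kumar and Volk~\cite{KV} show that square matrices of polynomial height can have complexity $\Omega(n^2)$. For explicit matrices, a recent OpenAI preprint gives the bound $\Omega(n\sqrt{\log n})$ for the Walsh--Hadamard transform; see the accounts in~\cite{Tom,Ye}. We know of no earlier result showing that maximal complexity needs superpolynomial height.

The proofs in~\cite{KS,KSW} show that certain polynomials do not vanish at the matrix. They therefore apply to a whole neighbourhood of it, and establish the following property.

\begin{definition}
The approximate complexity $\uC(\Delta)$ is the least $s$ such that $\Delta$ is a limit of rational matrices $\Gamma$ with $\cC(\Gamma)\le s$. The defect of $\Delta$ is
\[
\df(\Delta)=m(n-1)-\uC(\Delta).
\]
We call $\Delta$ stably maximal if $\df(\Delta)=0$.
\end{definition}

This is the usual notion of border complexity, see~\cite{Bini}.

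\subsection{New results}
For stably maximal matrices we answer the first question up to a constant in the exponent. We do not solve the explicit construction problem of~\cite{KSW}. We show instead that its stable form contains a general class of construction problems in algebraic complexity, including the derandomization of polynomial identity testing.

A \emph{program} of length $L$ with $r$ parameters starts from $1,t_1,\ldots,t_r$, performs $L$ operations $+,-,\times,\div$, and outputs a list of its values. A point of $\Q^k$ is \emph{$(L,r)$-attainable} if there is a program of length at most $L$, with at most $r$ parameters, whose outputs at rational parameter values come arbitrarily close to it. Parameter values causing a division by zero are excluded.

Let $m\ge250$ and $n\ge9$, and put
\[
h=\lfloor m/40\rfloor,\qquad c_0=1/40000.
\]
To a matrix $\Delta$ without zero entries we attach the \emph{cross-ratios}
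\begin{equation}\label{eq:cross}
\rho_{i,j}=\frac{\delta_{i,2j}\,\delta_{1,2j-1}}{\delta_{i,2j-1}\,\delta_{1,2j}},
\qquad 2\le i\le h+1,\quad 1\le j\le \frac{n-1}{2}.
\end{equation}
There are at least $N/150$ of them. Our main result says that a short parametrization of any of these numbers saves additions, whatever the other entries are.

\begin{theorem}\label{thm:main}
Let $m\ge250$, $n\ge9$, and let $\Delta$ be a rational $m\times n$ matrix without zero entries. Suppose that $k$ of the cross-ratios~\eqref{eq:cross} form an $(L,r)$-attainable point, where $k+L\le c_0N$. Then
\[
\df(\Delta)\ge k-r-1.
\]
\end{theorem}

The length $L$ does not appear in the conclusion. Thus Theorem~\ref{thm:main} is a converse of the parameter counting that underlies the lower bounds above. It determines how the approximate complexity depends on the height.

\begin{theorem}\label{thm:height}
There is an absolute constant $c>0$ such that, for $m\ge250$, $n\ge9$ and every integer $H\ge1$, the least defect $D$ of an integer $m\times n$ matrix of height at most $H$ satisfies
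\[
c\,\frac{N\log N}{\log (NH)}-1\le D\le 10\,\frac{N\log N}{\log (NH)}.
\]
In particular, as $N\to\infty$, the least height of a stably maximal integer matrix is $N^{\Theta(N)}$.
\end{theorem}

So the existence theorem of~\cite{KSW} is optimal for the property that it establishes, apart from the constant in the exponent. For matrices of powers, doubly exponential entries cannot be avoided.

\begin{theorem}\label{thm:powers}
Let $m\ge250$, $n\ge9$, and let $b\ge2$ be an integer. The least $E$ for which there is a stably maximal matrix with entries in $\{1,b,\ldots,b^E\}$ is $N^{\Theta(N)}$ as $N\to\infty$. The implied constants are absolute.
\end{theorem}

We now turn to explicit constructions. Below, tuples of cross-ratios are \emph{disjoint} if no index $(i,j)$ occurs twice among them.

\begin{theorem}\label{thm:hit}
Let $m\ge250$, $n\ge9$, and let $\Delta$ be a rational $m\times n$ matrix without zero entries, with $\df(\Delta)\le e$. Let $s\ge1$ satisfy
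\[
(2s+e+3)(7s+8)\le c_0N.
\]
Take any $2s+e+3$ disjoint $s$-tuples of cross-ratios. If a nonzero polynomial $F\in\C[X_1,\ldots,X_s]$ is computed from its variables and at most $s$ complex constants by at most $s$ ring operations, then $F$ is nonzero at one of these tuples.
\end{theorem}

\begin{theorem}\label{thm:equiv}
The following statements are equivalent, all numbers in the output being written in binary.
\begin{itemize}
\item[(a)] Integer $n\times n$ matrices of bounded defect can be constructed in time $n^{O(1)}$.
\item[(b)] Integer $m\times9$ matrices of bounded defect can be constructed in time $m^{O(1)}$.
\item[(c)] For some constant $e$, given $k\ge e$ and $L$, one can construct in time $(k+L)^{O(1)}$ a point of $\Q^k$ that is not $(L,k-e)$-attainable.
\end{itemize}
Each of them implies polynomial time constructions of hitting sets for all arithmetic circuits of a given size, and of rational $t\times t$ matrices whose rank stays above $t/4$ after any $t^2/4$ entries are replaced by real numbers, for all large $t$.
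\end{theorem}

Both conclusions are long-standing open problems, see~\cite{HS,Val} and~\cite[Section~5]{Volk}. Statement~(c) is a version for points of the elusive functions of Raz~\cite{Raz}. Theorem~\ref{thm:equiv} may be compared with Korten's completeness theorem for Boolean constructions~\cite{Kor}.

For exact algorithms a different and simpler argument covers part of the range of Theorem~\ref{thm:height}. It shows that exponential entries are necessary there too.

\begin{theorem}\label{thm:exact}
If $m\ge8$ and $n\ge2$, then an integer matrix with $\cC(\Delta)=m(n-1)$ has height greater than $2^{\mu/2}/(2\mu)$, where $\mu=\min\{n,\lfloor m/8\rfloor\}$.

Moreover, fix $0<\eta<1$. Let $m\ge n$, let $n$ be large, and let $H$ be a positive integer with $\log H\le n^{1-\eta}$. Then the largest value of $\cC(\Delta)$ over integer matrices of height at most $H$ is
\[
m(n-1)-\Theta_\eta\!\left(\frac{N\log N}{\log (NH)}\right).
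\]
\end{theorem}

Section~\ref{sec:back} collects the basic facts on linear algorithms. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and its consequences in Section~\ref{sec:cons}. Appendix~\ref{app:count} contains the counting argument for the existence statements, and Appendix~\ref{app:exact} proves Theorem~\ref{thm:exact}. All proofs are self-contained.

\section{Background from complexity theory}\label{sec:back}

\subsection{Linear algorithms and their schemes}
A \emph{linear algorithm} is a sequence of operations $u\leftarrow\alpha v+\beta w$, where $\alpha,\beta\in\Q$ and each of $v,w$ is an indeterminate or an earlier result. It \emph{computes} every scalar multiple of an indeterminate or of a result, including the zero form. The number $\cC(\Delta)$ is the least length of an algorithm computing $\ell_1,\ldots,\ell_m$. A linear combination of $p\ge1$ computed forms costs at most $p-1$ further operations.

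Multiplying rows or columns by nonzero rationals only changes the constants of an algorithm. It therefore preserves $\cC$ and $\uC$. It also preserves the cross-ratios~\eqref{eq:cross}.

An operation with $\alpha\beta=0$ can be deleted, and in the others we can make $\alpha=1$ by rescaling the results, as in~\cite[Section~2.2]{KSW}. A \emph{scheme} of length $s$ specifies the operands of $s$ such operations and, for each row, the indeterminate or result of which that row is a multiple. The $s$ constants $\beta$ and the $m$ final multipliers determine the computed matrix through a polynomial map
\begin{equation}\label{eq:Phi}
\Phi:\Q^{s+m}\longrightarrow\Q^{m\times n}
\end{equation}
of degree at most $s+1$. After padding with unused operations, every matrix with $\cC(\Gamma)\le s$ lies in the image of one of these maps. There are at most $(n+s)^{2s+m}$ schemes of length $s$.

\subsection{Zero entries}
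The next lemma allows us to disregard zero entries.

\begin{lemma}\label{lem:zero}
Let $n\ge2$, and let $\Delta'$ be obtained from $\Delta$ by replacing all zero entries by $1$. Then $\df(\Delta')\le3\df(\Delta)$.
\end{lemma}

\begin{proof}
Let $z$ be the number of zero entries. A row with $z_i$ zeros is computed with $\min\{z_i,n-1\}\ge z_i/2$ fewer operations than $n-1$. Hence $z\le2\df(\Delta)$. Adding a constant to one entry costs at most one operation, so $\uC(\Delta)\le\uC(\Delta')+z$. The result follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Outline}
The proof rests on three observations.
\begin{itemize}
\item A form $x_a+dx_b$ costs one addition and stores the number $d$. For a suitable $d$ it also saves one addition in a row of $\Delta$. This value of $d$ depends on previously stored numbers and on a few entries of the row.
\item Gaussian elimination with a very small pivot makes the remaining entries nearly equal to $1$. The new number $d$ is then almost independent of the entries. Creating the pivot costs one addition.
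\item In the limit, the rules for new numbers simulate arbitrary arithmetic, using $O(1)$ entries per operation.
\end{itemize}
Simulating arithmetic by linear dependences goes back to von Staudt and is the basis of Mn\"ev's universality theorem~\cite{Mnev}. Obtaining extra work from an approximate algorithm almost for free recalls Sch\"onhage's identity~\cite{Sch}, and our use of arbitrary entries as a workspace resembles catalytic computation~\cite{BCKLS}.

We may assume that $r+1\le k$. Let $J$ be the set of indices $(i,j)$ of the $k$ chosen cross-ratios. Fix a program witnessing attainability, and fix rational parameter values at which it does not divide by zero. Denote its outputs by $v_{i,j}$, $(i,j)\in J$.

\subsection{A register machine}
A \emph{register} is a triple $(a,b;d)$, where $a\ne b$ are columns from $\{1,\ldots,n-1\}$ and $d\in\Q$. We say that it holds $d$ at the pair $(a,b)$. A \emph{run} is a sequence of steps, each producing a new register from earlier ones. There are four kinds of steps. Within a step, different symbols denote distinct columns.
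\begin{itemize}
\item[(L)] Produce an arbitrary register.
\item[(I)] From $(a,b;d)$ with $d\ne0$, produce $(b,a;1/d)$.
\item[(A)] From $(a_1,c;d_1),\ldots,(a_p,c;d_p)$, where $0\le p\le2$, produce
\[
(z,c;\,1-d_1-\cdots-d_p).
\]
\item[(B)] From $(a,b;d_1)$ and $(b,c;d_2)$, produce
\[
(z,c;\,1-(1-d_1)d_2).
\]
\end{itemize}
We call the steps (A) and (B) \emph{arithmetic}. The \emph{support} of an arithmetic step is the set of columns occurring in it. It has at most four elements.

\begin{lemma}\label{lem:run}
There is a run with at most $r$ steps {\rm(L)} that produces the registers $(2j-1,2j;v_{i,j})$ for all $(i,j)\in J$. Its arithmetic steps can be assigned to the rows $h+2,\ldots,m$ so that steps assigned to the same row have disjoint supports.
\end{lemma}

\begin{proof}
We first rewrite the program in terms of inversion and the functions
\[
U(x)=1-x,\qquad V(x,y)=1-x-y,\qquad W(x,y)=1-(1-x)y.
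\]
We have
\[
x+y=U(V(x,y)),\quad x-y=V(U(x),y),\quad xy=U(W(U(x),y)).
\]
So each operation, including division, becomes at most four \emph{instructions}. Add one instruction for each parameter, one for the constant $1$, and one for each output. This gives at most $4L+2k$ instructions, each with at most two operands. By inserting chains of copy instructions we arrange that every result is used at most twice. The number $T$ of instructions at most triples, so
\[
T\le12(L+k)\le 12c_0N.
\]

Choose $g=\lfloor(n-1)/8\rfloor\ge n/16$ disjoint blocks of eight columns in $\{1,\ldots,n-1\}$. Then $T/g\le m/200$. Distribute the instructions among the blocks, at most $\lceil T/g\rceil$ to each. Every instruction other than an output will leave its result at a pair of columns of its own block.

A number $d$ held at $(a,b)$ can be \emph{moved} to any disjoint pair $(z,c)$ in two arithmetic steps. Indeed, step (A) with $p=0$ produces $(b,c;1)$, and step (B) then produces $(z,c;d)$. The original register remains available.

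The operands of an instruction occupy at most four columns. Choose four other columns $a,b,c,z$ in its block, and proceed as follows.
\begin{itemize}
\item For a parameter use (L), and for the constant $1$ use (A) with $p=0$.
\item For a copy, move the operand to $(a,b)$. For an inversion, do the same and apply (I).
\item For $U$, move the operand to $(a,c)$ and apply (A). For $V$, move the operands to $(a,c)$ and $(b,c)$ and apply (A).
\item For $W$, move the operands to $(a,b)$ and $(b,c)$ and apply (B).
\end{itemize}
For the output $v_{i,j}$, choose instead a pair in the block that is disjoint from both the pair of the operand and $(2j-1,2j)$. Move the operand there, and then to $(2j-1,2j)$. Each instruction takes at most five arithmetic steps, and each output takes four.

Now fix a column. It can occur in the instructions of its block, if it has one, and in the at most $2\lceil T/g\rceil$ instructions that use their results. Apart from these, it can only occur as a target of at most $h$ outputs. Hence it lies in at most
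\[
Q=15\lceil T/g\rceil+4h
\]
supports. Each support therefore meets fewer than $4Q$ others, and a greedy assignment needs at most $4Q$ rows. Since $m\ge250$,
\[
4Q+h+1\le \frac{60m}{200}+61+\frac{17m}{40}\le m.
\]
So the rows $h+2,\ldots,m$ suffice.
\end{proof}

\subsection{From runs to linear algorithms}
By scaling columns and then rows, we assume that the first row and the last column of $\Delta$ consist of ones. Then $\rho_{i,j}=\delta_{i,2j}/\delta_{i,2j-1}$. Let $\Delta_v$ be obtained from $\Delta$ by replacing $\delta_{i,2j}$ with $v_{i,j}\delta_{i,2j-1}$ for all $(i,j)\in J$.

\begin{lemma}\label{lem:alg}
We have $\uC(\Delta_v)\le m(n-1)+1+r-k$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be a small nonzero rational number. Compute
\[
y=x_1+\cdots+x_{n-1},\qquad \ell_1=y+x_n,\qquad w=y-\varepsilon x_n
\]
in $n$ operations. For $i\ge h+2$, put
\begin{equation}\label{eq:pivot}
\ell_i'=w+\varepsilon\ell_i=\sum_{j=1}^{n-1}(1+\varepsilon\delta_{i,j})x_j.
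\end{equation}
Once $\ell_i'$ is computed, $\ell_i$ costs one more operation.

We follow the run of Lemma~\ref{lem:run}. To each register $(a,b;d)$ that it produces we attach a form $x_a+\widetilde d\,x_b$. Here $\widetilde d$ is a rational function of $\varepsilon$ that is regular at $0$ and satisfies $\widetilde d(0)=d$.

For a step (L), take $\widetilde d=d$ and spend one operation. A step (I) costs nothing, since $x_b+\widetilde d^{\,-1}x_a$ is a multiple of $x_a+\widetilde d\,x_b$ and $\widetilde d(0)\ne0$.

Consider an arithmetic step assigned to row $i$, and write $q_j=1+\varepsilon\delta_{i,j}$. For a step (A), define
\[
\widetilde d=\frac1{q_z}\Bigl(q_c-\sum_{\nu=1}^p q_{a_\nu}\widetilde d_\nu\Bigr).
\]
Then
\begin{equation}\label{eq:A}
\sum_{\nu=1}^p q_{a_\nu}x_{a_\nu}+q_zx_z+q_cx_c
=\sum_{\nu=1}^p q_{a_\nu}(x_{a_\nu}+\widetilde d_\nu x_c)+q_z(x_z+\widetilde d\,x_c).
\end{equation}
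For a step (B), define
\[
\beta=q_b-q_a\widetilde d_1,\qquad \widetilde d=\frac{q_c-\beta\widetilde d_2}{q_z}.
\]
Then
\begin{equation}\label{eq:B}
\begin{split}
q_ax_a&+q_bx_b+q_zx_z+q_cx_c\\
&=q_a(x_a+\widetilde d_1x_b)+\beta(x_b+\widetilde d_2x_c)+q_z(x_z+\widetilde d\,x_c).
\end{split}
\end{equation}
All $q_j$ equal $1$ at $\varepsilon=0$. Hence in both cases $\widetilde d$ is regular at $0$ and takes the value prescribed by the step. We spend one operation on $x_z+\widetilde d\,x_c$.

Only finitely many rational functions occur, so all these constants are defined for small $\varepsilon$. If the run has $P$ arithmetic steps, the forms attached to its registers cost at most $r+P$ operations.

By~\eqref{eq:A} and~\eqref{eq:B}, if a step with support $S$ is assigned to row $i$, then the part of $\ell_i'$ on the columns $S$ is a combination of $|S|-1$ computed forms. Suppose that $p_i$ steps are assigned to this row. Their supports are disjoint, so $\ell'_i$ is a combination of $n-1-p_i$ computed forms and indeterminates. By~\eqref{eq:pivot}, the form $\ell_i$ costs at most $n-1-p_i$ operations. Thus the rows $h+2,\ldots,m$ are computed exactly, in at most
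\[
(m-h-1)(n-1)-P
\]
further operations.

It remains to treat the rows $2,\ldots,h+1$. For $(i,j)\in J$ we have computed $x_{2j-1}+\widetilde v_{i,j}x_{2j}$. Let $\Gamma_\varepsilon$ be obtained from $\Delta$ by replacing $\delta_{i,2j}$ with $\widetilde v_{i,j}\delta_{i,2j-1}$ for these $(i,j)$. Each replacement makes two terms of a row a multiple of one computed form. So these $h$ rows of $\Gamma_\varepsilon$ cost at most $h(n-1)-k$ operations. Altogether,
\begin{align*}
\cC(\Gamma_\varepsilon)&\le n+(r+P)+\bigl((m-h-1)(n-1)-P\bigr)+\bigl(h(n-1)-k\bigr)\\
&=m(n-1)+1+r-k.
\end{align*}
Finally, $\Gamma_\varepsilon\to\Delta_v$ as $\varepsilon\to0$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:main}}
The parameters can be chosen so that $(v_{i,j})$ is arbitrarily close to $(\rho_{i,j})$, and hence $\Delta_v$ is arbitrarily close to $\Delta$. The bound of Lemma~\ref{lem:alg} does not depend on this choice. Therefore $\Delta$ is a limit of rational matrices of complexity at most $m(n-1)+1+r-k$. \qed

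\section{Proofs of the consequences}\label{sec:cons}

\subsection{Proof of Theorem~\ref{thm:height}}
Put $\lambda=\log(NH)/\log N\ge1$. We must show that
\[
cN/\lambda-1\le D\le10N/\lambda.
\]

If $H<N$, then $\lambda<2$ and the upper bound is trivial. If $H\ge N$, Lemma~\ref{lem:count} with $S=\{1,\ldots,H\}$ gives
\[
D\le 5N\log N/\log H\le10N/\lambda.
\]

For the lower bound, let $B=\lceil\sqrt N\,\rceil$. By decreasing $c$, we may assume that $N$ is so large that $B\le c_0N/2$. Let $\Delta$ be an integer matrix of height at most $H$, and let $\Delta'$ be as in Lemma~\ref{lem:zero}. We compute entries of $\Delta'$ by Brauer's method~\cite{Bra}. The table $0,1,\ldots,B$ takes $B$ operations. An integer of absolute value at most $H$ has at most $2\lambda$ digits in base $B$, so Horner's rule gives it, with its sign, in at most $4\lambda$ more operations. A cross-ratio therefore takes at most $16\lambda+3\le19\lambda$ operations.

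Hence any $k=\lfloor c_0N/(40\lambda)\rfloor$ cross-ratios of $\Delta'$ form an $(L,0)$-attainable point with
\[
k+L\le B+20k\lambda\le c_0N.
\]
Theorem~\ref{thm:main} and Lemma~\ref{lem:zero} give
\[
\df(\Delta)\ge\frac{k-1}{3}\ge\frac{c_0N}{120\lambda}-1.
\]

In particular, $D=0$ forces $H\ge N^{cN-1}$. Conversely, Lemma~\ref{lem:count} gives $D=0$ for $H>N^{5N}$. \qed

\subsection{Polynomial relations}
Theorem~\ref{thm:main} concerns parametrizations. It also applies to implicit relations, because a quotient of two vanishing polynomials can approach any prescribed value.

\begin{lemma}\label{lem:rel}
Let $m\ge250$, $n\ge9$, and let $\Delta$ have no zero entries. Let $\rho^{(0)},\ldots,\rho^{(u)}$ be disjoint $K$-tuples of cross-ratios, and let $f_0,\ldots,f_u$ be nonzero real polynomials with $f_i(\rho^{(i)})=0$. Suppose that $L$ ring operations compute $f_0(t^{(0)}),\ldots,f_u(t^{(u)})$ from the tuples of variables $t^{(i)}$, the number $1$, and $p$ real constants. If
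\[
L+(u+1)(K+4)\le c_0N,
\]
then $\df(\Delta)\ge u-p-1$.
\end{lemma}

\begin{proof}
Since $c_0<1/150$, we can choose $u$ further cross-ratios $\sigma_1,\ldots,\sigma_u$. Consider the program whose parameters are the coordinates of the $t^{(i)}$ and the $p$ constants, and whose outputs are
\[
t^{(0)},\ldots,t^{(u)}\qquad\text{and}\qquad
\sgn(\sigma_i)\left(\frac{f_i(t^{(i)})}{f_0(t^{(0)})}\right)^2,\quad i=1,\ldots,u.
\]
It has $k=(u+1)K+u$ outputs, $r=(u+1)K+p$ parameters, and length at most $L+3u+1$.

Give the constants their true values, and take an arbitrarily small real ball around each $\rho^{(i)}$. On this ball $f_i^2$ vanishes at the centre but not identically, so it takes all sufficiently small positive values. For small $\theta>0$ we can thus choose the $t^{(i)}$ in these balls with
\[
f_0(t^{(0)})^2=\theta,\qquad f_i(t^{(i)})^2=|\sigma_i|\theta,\quad i=1,\ldots,u.
\]
The last $u$ outputs are then $\sigma_1,\ldots,\sigma_u$. By continuity, nearby rational parameters give nearby outputs. So the point $(\rho^{(0)},\ldots,\rho^{(u)},\sigma_1,\ldots,\sigma_u)$ is $(L+3u+1,r)$-attainable, and Theorem~\ref{thm:main} applies.
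\end{proof}

\subsection{Proof of Theorem~\ref{thm:powers}}
By Lemma~\ref{lem:count}, the value $E=N^{5N}$ suffices.

Conversely, let the entries of $\Delta$ lie in $\{1,b,\ldots,b^E\}$. Put $K=\lfloor c_0N/15\rfloor-1$, where $N$ is large, and suppose that
\begin{equation}\label{eq:E}
2K^2E+1<(K+1)^K.
\end{equation}
A $K$-tuple of cross-ratios has the form $(b^{e_1},\ldots,b^{e_K})$ with $|e_j|\le2E$. The sums $\sum_j a_je_j$ with $a\in\{0,\ldots,K\}^K$ take at most $2K^2E+1$ values. By~\eqref{eq:E}, two distinct vectors $a,a'$ give the same sum. The nonzero binomial $t^a-t^{a'}$ then vanishes at the tuple.

As in~\cite{Yao}, write
\[
t^a=\prod_{\nu=1}^K\ \prod_{j:\,a_j\ge\nu}t_j.
\]
The inner products are nested, so $t^a$ takes at most $2K$ multiplications. The binomial thus takes at most $4K+1$ operations. Apply this to three disjoint tuples. Since $3(4K+1)+3(K+4)\le c_0N$, Lemma~\ref{lem:rel} with $u=2$ and $p=0$ gives $\df(\Delta)\ge1$.

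Hence~\eqref{eq:E} fails when $\Delta$ is stably maximal, and $E\ge N^{\Omega(N)}$. \qed

\subsection{Proof of Theorem~\ref{thm:hit}}
Suppose that $F$ vanishes at all the tuples. On real points $f=|F|^2$ is a nonzero real polynomial. Separating real and imaginary parts, we compute it in at most $6s+4$ operations from at most $2s$ real constants. The same constants serve for every tuple. Apply Lemma~\ref{lem:rel} with all $f_i=f$ and
\[
K=s,\qquad p=2s,\qquad u=2s+e+2,\qquad L=(u+1)(6s+4).
\]
It gives $\df(\Delta)\ge e+1$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:equiv}}
Assume (a) or (b), with defect at most $e_0$. Given $k$ and $L$, construct a matrix with $m\ge250$, $n\ge9$ and $c_0N\ge k+L$, where $N=O(k+L)$. Replace its zero entries by $1$. By Lemma~\ref{lem:zero} the defect is now at most $3e_0$. By Theorem~\ref{thm:main}, the first $k$ cross-ratios form a point that is not $(L,k-3e_0-2)$-attainable. This proves (c). The same matrices, with $N=O(s^2)$, give hitting sets by Theorem~\ref{thm:hit}.

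Assume (c). For $s=m(n-1)-e\ge0$, each map~\eqref{eq:Phi} is computed by a program with $N-e$ parameters and length at most $L=2nN+1$: the program follows the coefficient vectors of the forms through the scheme. There are finitely many schemes, so every matrix of defect at least $e$ is $(L,N-e)$-attainable. Thus (c), with $k=N$, gives a rational matrix of defect less than $e$. Clearing denominators proves (a) and (b).

Finally, suppose that a rational $t\times t$ matrix differs from a real matrix of rank at most $t/4$ in at most $t^2/4$ entries. Take as parameters the changes and the entries of a rank factorization. This shows that the matrix is $(L,r)$-attainable with $L=O(t^3)$ and $r\le3t^2/4$. For large $t$, statement (c) with $k=t^2$ gives a matrix that is not of this kind. \qed

\section{Concluding remark}

The passage to the limit in Lemma~\ref{lem:alg} is essential to our method, since for $\varepsilon\ne0$ the stored numbers still depend on the entries used as a workspace. For exact complexity $n(n-1)$, Theorem~\ref{thm:exact} and~\cite{KSW} place the least height of an $n\times n$ integer matrix between $2^{\Omega(n)}$ and $n^{O(n^2)}$, and we do not know its true order. By Theorem~\ref{thm:height}, a bound $n^{o(n^2)}$ would need an argument that distinguishes a matrix from its arbitrarily close neighbours. In particular, it cannot come from polynomials that vanish on all matrices of smaller complexity.

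\appendix

\section{Existence of matrices of small defect}\label{app:count}

The following variant of the counting argument of~\cite[Appendix~C]{KSW} allows any set of entries and any defect. The dimension count is of the kind used in~\cite{KV}.

\begin{lemma}\label{lem:count}
Let $N\ge4$, and let $S\subset\Q$ be finite with $|S|\ge2$. Some $m\times n$ matrix with entries in $S$ has defect at most $5N\log N/\log|S|$.
\end{lemma}

\begin{proof}
Let $e$ be the least integer with $|S|^e>N^{5N}$. We need a matrix of defect less than $e$, so we may assume that $s=m(n-1)-e\ge0$.

Fix a scheme of length $s$ with map $\Phi$. Let $X$ be the set of matrices with entries in $S$ that lie in the closure of its image. Let $\mathcal P$ be the space of rational polynomials in $N$ variables of degree less than $|S|$ in each variable. By interpolation, the restriction map $\mathcal P\to\Q^X$ is onto. If $F\circ\Phi=0$, then $F$ vanishes on $X$ by continuity. Therefore
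\[
|X|\le\dim\{F\circ\Phi:\ F\in\mathcal P\}.
\]
Since $\deg\Phi\le N$, each $F\circ\Phi$ has degree less than $N^2|S|$ in $s+m=N-e$ variables. Hence $|X|\le(N^2|S|)^{N-e}$.

There are at most $(2N)^{2N}$ schemes. So the number of matrices with entries in $S$ and defect at least $e$ is at most
\[
(2N)^{2N}N^{2N}|S|^{N-e}\le N^{5N}|S|^{N-e}<|S|^N. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

We combine the table method of Lupanov~\cite{Lup} with the pigeonhole argument behind Siegel's lemma.

\begin{lemma}\label{lem:exact}
Let $b\le n$, $R$ and $H$ be positive integers with
\[
8bR^2\le m\qquad\text{and}\qquad (R+1)^{b/2}\ge2bRH.
\]
Then every integer matrix of height at most $H$ satisfies
\[
\cC(\Delta)\le m(n-1)-\lfloor n/b\rfloor\, m/4.
\]
\end{lemma}

\begin{proof}
Take $\lfloor n/b\rfloor$ disjoint blocks of $b$ columns, and let $q\in\Z^b$ be the part of a row in one block. Call a column $p$ of the block \emph{good} for this row if there is an integer relation
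\[
\sum_j a_jq_j=0,\qquad |a_j|\le R,\quad a_p>0.
\]
The sums $\sum_j a_jq_j$ over the columns that are not good, with $0\le a_j\le R$, are all distinct. They take at most $bRH+1\le(R+1)^{b/2}$ values. So at least half of the columns are good. Consequently, some column $p$ of the block is good for at least $m/2$ rows.

For this $p$, compute all forms $x_j-(a/a')x_p$, where $j\ne p$ is in the block, $1\le|a|\le R$ and $1\le a'\le R$. This takes at most $2bR^2\le m/4$ operations. In a row for which $p$ is good,
\[
\sum_j q_jx_j=\sum_{j\ne p}q_j\Bigl(x_j-\frac{a_j}{a_p}x_p\Bigr),
\]
which saves one operation. The net saving is at least $m/4$ for each block.
\end{proof}

The first assertion of Theorem~\ref{thm:exact} follows on taking $R=1$ and $b=\mu$. For the second, take
\[
R=\lfloor m^{\eta/3}\rfloor,\qquad b=\left\lceil\frac{6\log(mH)}{\eta\log m}\right\rceil.
\]
For large $n$ we have $b\le n^{1-\eta}$ and $8bR^2\le8m^{1-\eta/3}\le m$. Also $(R+1)^{b/2}\ge mH\ge2bRH$. Since $m\le N\le m^2$, Lemma~\ref{lem:exact} saves at least
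\[
\frac{N}{8b}=\Omega_\eta\!\left(\frac{N\log N}{\log(NH)}\right)
\]
operations. The matching lower bound on the largest complexity follows from Theorem~\ref{thm:height}, because $\cC(\Delta)\ge\uC(\Delta)$. \qed

\begin{thebibliography}{99}

\bibitem{Bini} D. Bini, Relations between exact and approximate bilinear algorithms. Applications, \emph{Calcolo} 17 (1980), 87--97.

\bibitem{Bra} A. Brauer, On addition chains, \emph{Bull. Amer. Math. Soc.} 45 (1939), 736--739.

\bibitem{BCKLS} H. Buhrman, R. Cleve, M. Kouck\'y, B. Loff and F. Speelman, Computing with a full memory: catalytic space, \emph{Proc. 46th STOC}, 2014.

\bibitem{BCS} P. B\"urgisser, M. Clausen and M. A. Shokrollahi, \emph{Algebraic Complexity Theory}, Springer, 1997.

\bibitem{HS} J. Heintz and C.-P. Schnorr, Testing polynomials which are easy to compute, \emph{Proc. 12th STOC}, 1980.

\bibitem{KS} M. Kaminski and I. E. Shparlinski, Sets of linear forms which are hard to compute, \emph{Proc. 46th MFCS}, 2021.

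\bibitem{KSW} M. Kaminski, I. E. Shparlinski and M. Waldschmidt, On sets of linear forms of maximal complexity, arXiv:2110.04657.

\bibitem{Kor} O. Korten, The hardest explicit construction, \emph{Proc. 62nd FOCS}, 2021.

\bibitem{KV} M. Kumar and B. L. Volk, A polynomial degree bound on equations for non-rigid matrices and small linear circuits, \emph{Proc. 12th ITCS}, 2021.

\bibitem{Lup} O. B. Lupanov, On rectifier and switching-and-rectifier schemes, \emph{Dokl. Akad. Nauk SSSR} 111 (1956), 1171--1174.

\bibitem{Mnev} N. E. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, \emph{Lecture Notes in Math.} 1346, Springer, 1988, 527--543.

\bibitem{Raz} R. Raz, Elusive functions and lower bounds for arithmetic circuits, \emph{Theory Comput.} 6 (2010), 135--177.

\bibitem{Sav} J. E. Savage, An algorithm for the computation of linear forms, \emph{SIAM J. Comput.} 3 (1974), 150--158.

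\bibitem{Sch} A. Sch\"onhage, Partial and total matrix multiplication, \emph{SIAM J. Comput.} 10 (1981), 434--455.

\bibitem{Str} V. Strassen, Polynomials with rational coefficients which are hard to compute, \emph{SIAM J. Comput.} 3 (1974), 128--149.

\bibitem{Tom} T. S. Tomar, Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth, arXiv:2612.00720.

\bibitem{Val} L. G. Valiant, Graph-theoretic arguments in low-level complexity, \emph{Proc. 6th MFCS}, 1977.

\bibitem{Volk} B. L. Volk, Improved algorithms for the remote point problem, arXiv:2609.25765.

\bibitem{Yao} A. C. Yao, On the evaluation of powers, \emph{SIAM J. Comput.} 5 (1976), 100--103.

\bibitem{Ye} L. Ye, Depth--size tradeoffs for the Walsh--Hadamard transform, arXiv:2612.27217.

\end{thebibliography}

\end{document}
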